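\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ot}{\otimes}
\newcommand{\ii}{\mathrm{i}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Yang--Baxter operators in cyclic towers]{Yang--Baxter Operators in Cyclic Towers:\\ A Classification in Every Dimension}
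\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16T25; Secondary 20F36, 05E30, 57K14}
\keywords{Yang--Baxter operators, spin models, Gaussian representations, Schur rings, braid group representations}

\begin{document}

\begin{abstract}
The simplest twisted group-algebra ansatz for the Yang--Baxter equation asks
for a polynomial in the Pauli operator $X\ot Z$ on $\C^d\ot\C^d$. We find
all invertible solutions with nonzero coefficients, for every $d$ and
without assuming unitarity. Each is a product, over a coprime factorization
of $d$, of Potts solutions and one Gaussian solution. The Gaussian factor
carries a free parameter exactly when its order is divisible by $4$. When
$d$ is prime the hypothesis on the coefficients can be removed. The same
list contains every spin model that is invariant under a regular cyclic
group.

This settles the Pauli rigidity conjecture of Galindo and Rowell. It is
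false as stated, first for $d=15$, and it is true once the polarization sign
is chosen separately at each prime. We also show that the braid images of a
solution with nonzero coefficients are virtually abelian if and only if it
has no Potts factor. In particular this holds for all the unitary ones. The
proof combines a Schur ring attached to the solution with a $p$-adic
rigidity argument.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

A Yang--Baxter operator on $V\ot V$ gives representations of all braid groups
on the tensor powers of $V$. Unitary ones are of particular interest because
they realize the braiding of anyons by local gates; Galindo \cite{Galindo} has
recently determined which anyons can be realized in this way. Much less is
known about solving the equation itself. Galindo and Rowell \cite{GR}
proposed three sources of unitary solutions: monomial operators, operators of
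group type, and the twisted group-algebra towers of \cite{GKRZ}. The third
source is defined by a system of cubic equations. Even for cyclic groups,
this system has been solved only by computer and in small cases
\cite{GKRZ,GR}. In this paper we solve it, on the full-support locus, for
cyclic groups of every order.

Let $G=\Z/d\Z$ and let $w$ be any primitive $d$-th root of unity. The
\emph{cyclic tower} consists of the algebras $\T_n$ with generators
$U_1,\ldots,U_{n-1}$ and relations
\[
 U_i^d=1,\qquad U_iU_{i+1}=wU_{i+1}U_i,\qquad U_iU_j=U_jU_i\quad(|i-j|>1).
\]
For $f:G\to\C$ put $r_{f,i}=\sum_tf(t)U_i^t$. We call $f$ a \emph{solution}
if these elements are invertible and satisfy the braid relations, and we say
that $f$ has \emph{full support} if it has no zeros. Define $X$ and $Z$ on
$\C^G$ by $Xe_j=e_{j+1}$ and $Ze_j=w^je_j$. The local copies of $X\ot Z$
represent the tower faithfully. Hence $f$ is a solution exactly when
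\[
 R_f=\sum_{t\in G}f(t)\,X^t\ot Z^t
\]
is an invertible Yang--Baxter operator. Since $w$ is arbitrary, this covers
every direction $X\ot Z^\alpha$ with $\alpha$ a unit modulo $d$.

Elimination calculations for $d\leq11$ led to the following conjecture
\cite[Conjecture~10.6]{GR}.

\begin{conj}[Pauli rigidity]\label{conj:rigidity}
Suppose that $4\nmid d$. Let $f$ be a solution such that $f(0)=1$, all
$|f(t)|=1$, and $R_f$ is a multiple of a unitary operator. Then
$f(s+t)=f(s)f(t)w^{\epsilon st}$ for some $\epsilon\in\{+1,-1\}$.
\end{conj}

For $d=8$, the same paper found eight one-parameter families and sixteen
isolated nonunitary points. No description was proposed for general $d$
divisible by $4$.

To state our results, write $G_n$ for the subgroup of order $n$. If $n$ and
$d/n$ are coprime, then $w^{st}$ is a nondegenerate bicharacter on $G_n$. A
\emph{Gaussian function} on $G_n$, with \emph{multiplier}
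$\epsilon\in(\Z/n\Z)^\times$, is a function $Q:G_n\to\C^\times$ such that
\[
 Q(s+t)=Q(s)Q(t)w^{\epsilon st}.
\]
There are $n$ of them for each multiplier. If $4\mid n$ and
$\mu\in\C^\times$, we put
\[
 Q_\mu(t)=\begin{cases}Q(t),&t\in2G_n,\\ \mu Q(t),&t\notin 2G_n.\end{cases}
\]
If $4\nmid n$, we allow only $\mu=1$ and put $Q_1=Q$. A \emph{Potts function}
on $G_n$ is a function $\pi$ with
\[
 \pi(0)=\xi,\qquad \pi(t)=1\quad(t\neq0),\qquad \xi+\xi^{-1}=2-n.
\]

\begin{definition}\label{def:standard}
A function $f$ on $G$ is \emph{standard} if there is a factorization
$d=d_0d_1\cdots d_k$ into pairwise coprime integers, with $k\geq0$,
$d_0\geq1$ and $d_1,\ldots,d_k\geq5$, such that
\[
 f(t)=c\,\chi(t)\,Q_\mu(t_0)\,\pi_1(t_1)\cdots\pi_k(t_k)
 \qquad(t=t_0+\cdots+t_k,\ t_i\in G_{d_i}).
\]
Here $c\in\C^\times$, $\chi$ is a character of $G$, $Q$ is Gaussian on
$G_{d_0}$, and $\pi_i$ is a Potts function on $G_{d_i}$.
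\end{definition}

\begin{theorem}\label{thm:main}
For every $d$, the solutions with full support are exactly the standard
functions whose multiplier satisfies $\epsilon^2\equiv1\pmod{d_0}$. Such a
solution is a multiple of a unitary one if and only if $k=0$ and $|\mu|=1$.
\end{theorem}

Thus Conjecture~\ref{conj:rigidity} becomes true, even without its
unimodularity hypothesis, when $\epsilon$ is allowed to be any square root of
$1$ modulo $d$. As stated, it fails whenever $d$ has two distinct odd prime
divisors (Corollary~\ref{cor:unitary}). For prime $d$ we show that every
nonscalar solution has full support, so the classification is then complete
(Corollary~\ref{cor:prime}). The theorem also proves the virtual abelianness
conjecture \cite[Conjecture~1.3]{GR} for the full-support ansatz in all
dimensions (Theorem~\ref{thm:images}).

We deduce Theorem~\ref{thm:main} from a statement in which the two adjacent
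generators may have different coefficients. Call $(f',f)$ a \emph{braiding
pair} if the matrices
\[
 B=\sum_tf'(t)Z^t,\qquad A=\sum_tf(t)X^t
\]
are invertible and $ABA=BAB$. The assignment $U_1\mapsto Z$, $U_2\mapsto X$
identifies $\T_3$ with a matrix algebra, so $f$ is a solution exactly when
$(f,f)$ is a braiding pair.

\begin{theorem}\label{thm:pairs}
A function $f$ occurs in a braiding pair $(f',f)$ of functions with full
support if and only if it is standard.
\end{theorem}

This applies to the spin models introduced by Jones \cite{Jones} and
generalized in \cite{KMW}. Every spin model that is invariant under a regular
cyclic group has standard weights (Corollary~\ref{cor:spin}).

The Potts and Gaussian solutions are classical \cite{GJ,Jones}. Bannai and
Bannai \cite{BB}, Kac and Wakimoto \cite{KW}, and Bannai, Bannai and Jaeger
\cite{BBJ} studied spin models on cyclic and abelian groups. Their starting
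point is the modular invariance equation for the full character table, which
produces Gaussian models. Symmetric spin models on at most seven points were
classified in \cite{BJS}. We know of no earlier classification for cyclic
groups of arbitrary order that does not assume this form of modular
invariance.

Our proof uses three existing ideas. The relation between braiding pairs and
spin models is that of Jones pairs \cite{CGM,Jones}. The Schur ring in
Section~\ref{sec:schur} is a circulant version of Nomura's algebra
\cite{JMN,Nomura}. The structure of Schur rings over cyclic groups is given
by a theorem of Leung and Man \cite{LM1,LM2}, which is the only substantial
external result needed for Theorems~\ref{thm:main} and~\ref{thm:pairs}. The
main new steps are a $p$-adic rigidity theorem in prime order
(Proposition~\ref{prop:prime}) and the exclusion of generalized wreath
products away from the prime $2$ (Lemma~\ref{lem:wreath}). We do not prove
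the conjectures of \cite{GR} for arbitrary unitary Yang--Baxter operators.

The paper is organized as follows. Section~\ref{sec:pairs} rewrites the braid
relation and verifies the examples. Section~\ref{sec:schur} constructs the
Schur ring. Section~\ref{sec:primitive} treats rank two and prime order, and
Section~\ref{sec:classification} completes the classification.
Section~\ref{sec:applications} contains the applications, and
Section~\ref{sec:conclusion} lists what remains open.

\section{Braiding pairs and the coefficient equation}
\label{sec:pairs}

For $u:G\to\C$ put $\widehat u(t)=d^{-1}\sum_zu(z)w^{-tz}$. The
\emph{spectrum} of $u$ is the support of $\widehat u$. For a subgroup $H$,
let $H^\perp$ be its annihilator under $w^{st}$, so that
$G_n^\perp=G_{d/n}$. A function has spectrum in $H$ exactly when it is
$H^\perp$-periodic.

\subsection{The coefficient equation}

Put $\lambda_f(x)=\sum_tf(t)w^{tx}$. We call $f$ \emph{invertible} if
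$\lambda_f$ has no zeros. In that case define $g$ by $\lambda_g=1/\lambda_f$,
and set
\begin{equation}\label{eq:beta}
 \beta_f(a,t)=\sum_{z\in G}f(z+a)g(-z)w^{-tz}.
\end{equation}
Then $\beta_f(a,0)=\delta_{a,0}$. Multiplying the expansions of
$\lambda_f(x+a)$ and $\lambda_g(x)$ gives
\begin{equation}\label{eq:lambda-quotient}
 \frac{\lambda_f(x+a)}{\lambda_f(x)}=\sum_tw^{at}\beta_f(t,-a)\,w^{tx}.
\end{equation}

\begin{lemma}\label{lem:coefficient}
Invertible functions $f',f$ form a braiding pair if and only if
\begin{equation}\label{eq:YB}
 f(a)\,\beta_{f'}(t,-a)=f'(t)\,\beta_f(a,-t)\qquad(a,t\in G).
\end{equation}
In that case, let $h$ be a polynomial, and write $h(A)=\sum c(t)X^t$ and
$h(B)=\sum c'(t)Z^t$. Then
\begin{equation}\label{eq:YB-h}
 c(a)\,\beta_{f'}(t,-a)=c'(t)\,\beta_f(a,-t)\qquad(a,t\in G).
\end{equation}
\end{lemma}

\begin{proof}
The braid relation is equivalent to $BAB^{-1}=A^{-1}BA$, and this implies
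$Bh(A)B^{-1}=A^{-1}h(B)A$. We have $A_{xy}=f(x-y)$ and
$B=\operatorname{diag}(\lambda_{f'})$. The $(u+a,u)$ entry of the last
identity is therefore
\[
 c(a)\frac{\lambda_{f'}(u+a)}{\lambda_{f'}(u)}
 =\sum_zg(-z)f(z+a)\lambda_{c'}(u+a+z).
\]
By \eqref{eq:lambda-quotient}, comparing the coefficients of $w^{tu}$ gives
\eqref{eq:YB-h}. For $h(x)=x$ the steps are reversible.
\end{proof}

A function $u$ without zeros is of \emph{type II} if
$\sum_zu(z+a)/u(z)=0$ for all $a\neq0$. For a function $f$ with full support
we write
\[
 \psi_a(z)=\frac{f(z+a)}{f(z)}.
\]
These quotients satisfy
\begin{equation}\label{eq:cocycle}
 \psi_{a+b}(z)=\psi_a(z+b)\psi_b(z),\qquad \psi_a(z)\psi_{-a}(z+a)=1.
\end{equation}
The function $f$ is of type II exactly when it is invertible with
$g(-z)=1/(d\,f(z))$. In that case
\begin{equation}\label{eq:psi}
 \psi_a(z)=\sum_t\beta_f(a,t)w^{tz}.
\end{equation}

Multiplying $f$ by a character conjugates $A$ by a power of $Z$, and so
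preserves braiding pairs. The same holds for $f'$, using powers of $X$.

\begin{lemma}\label{lem:even}
Let $(f',f)$ be a braiding pair with full support. Then $f$, $\lambda_f$ and
$\lambda_{f'}$ are of type II. After multiplication by a character, $f$ is
even.
\end{lemma}

\begin{proof}
Setting $a=0$ in \eqref{eq:YB} gives $\beta_f(0,t)=0$ for $t\neq0$. Hence
$f(z)g(-z)$ is constant, equal to $1/d$, and $f$ is of type II. Setting $t=0$
gives $\beta_{f'}(0,a)=0$ for $a\neq0$. The constant term of
\eqref{eq:lambda-quotient} now shows that $\lambda_f$ and
$\lambda=\lambda_{f'}$ are of type II.

The $(x+u,y+u)$ entry of $BAB^{-1}=A^{-1}BA$ is
\[
 f(x-y)\frac{\lambda(x+u)}{\lambda(y+u)}
 =\frac1d\sum_v\frac{f(v-y)}{f(v-x)}\lambda(v+u).
\]
Divide by $\lambda(z+u)$ and sum over $u$. Since $\lambda$ is of type II,
\[
 \sum_u\frac{\lambda(x+u)}{\lambda(y+u)\lambda(z+u)}
 =\frac{f(z-y)}{f(z-x)f(x-y)}.
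\]
The left side is symmetric in $y$ and $z$. Therefore $\chi(t)=f(t)/f(-t)$
satisfies $\chi(z-y)=\chi(z-x)\chi(x-y)$, so it is a character. If $d$ is
even then $\chi(d/2)=1$. In all cases, then, $\chi(t)=w^{2bt}$ for some $b$,
and $f(t)w^{-bt}$ is even.
\end{proof}

For the analogous character of a nonsymmetric spin model, see \cite{JN}.

\subsection{Gaussian, Potts and product solutions}

\begin{prop}\label{prop:examples}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Let $Q,Q'$ be Gaussian on $G$, with multipliers $\epsilon,\epsilon'$.
Then $Q_\mu$ and $Q'_\mu$ are of type II, and $(Q'_\mu,Q_\mu)$ is a braiding
pair if and only if $\epsilon\epsilon'=1$.
\item A Potts function on $G$ is a solution.
\item If $G=H\oplus H^\perp$, the product of braiding pairs on $H$ and on
$H^\perp$ is a braiding pair on $G$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) If $4\nmid d$, then $\psi_a(z)=Q(a)w^{\epsilon az}$. Hence $Q$ is of
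type II and $\beta_Q(a,t)=Q(a)\delta_{t,\epsilon a}$, and the claim follows
from \eqref{eq:YB}.

Let $4\mid d$. The same formula for $\psi_a$ holds when $a$ is even. When $a$
is odd,
\[
 \psi_a(z)=Q(a)w^{\epsilon az}\bigl(p+q(-1)^z\bigr),
 \qquad p=\frac{\mu+\mu^{-1}}2,\quad q=\frac{\mu-\mu^{-1}}2.
\]
Since $d/2$ is even, the spectrum of $\psi_a$ has the parity of $a$. In
particular $Q_\mu$ is of type II, and both sides of \eqref{eq:YB} vanish
unless $a\equiv t\pmod2$. For even $a,t$ the equation reads
$\delta_{-a,\epsilon't}=\delta_{-t,\epsilon a}$. For odd $a,t$ it reads
\[
 p\,\delta_{-a,\epsilon't}+q\,\delta_{-a,\epsilon't+d/2}
 =p\,\delta_{-t,\epsilon a}+q\,\delta_{-t,\epsilon a+d/2}.
\]
Both hold if $\epsilon\epsilon'=1$. Conversely, since $p\neq q$, the second
equation at $a=1$ forces $\epsilon\epsilon'=1$.

(ii) The idempotents $e_i=d^{-1}\sum_tU_i^t$ satisfy $e_1e_2e_1=e_1/d$ and
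$e_2e_1e_2=e_2/d$. We have $r_i=(\xi-1)+d\,e_i$, with nonzero eigenvalues
$\xi-1$ and $1-\xi^{-1}$. Expansion gives
\[
 r_1r_2r_1-r_2r_1r_2=d\bigl(\xi^2+(d-2)\xi+1\bigr)(e_1-e_2)=0.
\]

(iii) Under $\C^G=\C^H\ot\C^{H^\perp}$, the matrices $A$ and $B$ are the
tensor products of those of the factors.
\end{proof}

\section{The Schur ring of a braiding pair}
\label{sec:schur}

\subsection{Schur rings over cyclic groups}

We regard a \emph{Schur ring} over $G$ as the space $\A$ of functions that
are constant on the blocks of a partition of $G$, called \emph{basic sets}.
We require that $\{0\}$ is a basic set, that negation permutes the basic
sets, and that $\A$ is closed under convolution. The \emph{rank} is
$\dim\A$. An \emph{$\A$-subgroup} is a subgroup that is a union of basic
sets.

We use the following standard facts \cite{MP,Wielandt}. The stabilizer
$\{l:S+l=S\}$ of a basic set $S$ is an $\A$-subgroup. If $L$ is an
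$\A$-subgroup, then $\A$ restricts to a Schur ring over $L$. The $L$-periodic
functions in $\A$ form a Schur ring over $G/L$, whose basic sets are the
images of those of $\A$.

\begin{theorem}[Leung--Man \cite{LM1,LM2}; see also \cite{MP}]\label{thm:LM}
A Schur ring $\A$ over a nontrivial finite cyclic group $G$ has at least one
of the following properties.
\begin{enumerate}[label=(\alph*)]
\item It has rank two.
\item It is cyclotomic: its basic sets are the orbits of a subgroup of
$\operatorname{Aut}(G)$.
\item There is a decomposition $G=H_1\oplus H_2$ into nonzero
$\A$-subgroups such that the basic sets are the sums $S_1+S_2$ of basic sets
$S_i\subseteq H_i$.
\item There are $\A$-subgroups $0\neq L\subseteq M\neq G$ such that every
basic set outside $M$ is a union of $L$-cosets.
\end{enumerate}
\end{theorem}

\begin{cor}\label{cor:LM}
If the basic set of a generator of $G$ has trivial stabilizer, then $G$ is a
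direct sum of $\A$-subgroups on each of which $\A$ is cyclotomic or of rank
two.
\end{cor}

\begin{proof}
Case (d) is excluded, because a generator lies outside $M$. In case (c) the
hypothesis passes to both summands, and we use induction.
\end{proof}

\subsection{Construction}

From now until the end of the proof of Theorem~\ref{thm:pairs}, $(f',f)$ is a
braiding pair with full support, and $f$ is even. We write $\beta=\beta_f$.
Evenness gives $\psi_a(-z)=\psi_{-a}(z)$, and hence
$\beta(-a,-t)=\beta(a,t)$.

Let $\mathcal N$ be the algebra, under pointwise operations, of pairs
$(\kappa,\kappa')$ of even functions such that
\begin{equation}\label{eq:N}
 \kappa(a)=\kappa'(t)\qquad\text{whenever }\beta(a,t)\neq0.
\end{equation}
Let $\A$ and $\A'$ be its two projections. No row of $\beta$ is zero, by
\eqref{eq:psi}. No column is zero either, because \eqref{eq:beta} expresses
it as the convolution of the invertible function $f$ with a nonzero function.
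Hence each of $\kappa,\kappa'$ determines the other.

\begin{prop}\label{prop:ring}
The spaces $\A$ and $\A'$ are Schur rings, and the Fourier transform
exchanges them. Moreover:
\begin{enumerate}[label=(\roman*)]
\item For every $a$, the spectra of $\psi_a$ and $\psi_{-a}$ lie in one and
the same basic set of $\A'$.
\item The $\A$-subgroups and the $\A'$-subgroups coincide. If $H$ is one of
them, so is $H^\perp$. The spectrum of $\psi_a$ is contained in $H$ if
$a\in H$, and is disjoint from $H$ if $a\notin H$.
\item If $\sum c(t)X^t$ is a polynomial in $A$, then $c/f\in\A$. In
particular $f^2\in\A$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq:psi}, condition \eqref{eq:N} says that
$\sum_s\widehat{\kappa'}(s)\psi_a(z+s)=\kappa(a)\psi_a(z)$ for all $a,z$.
With $y=z+a$ this becomes
\[
 \sum_s\widehat{\kappa'}(s)\frac{f(y+s)}{f(z+s)}
 =\kappa(y-z)\frac{f(y)}{f(z)}.
\]
Divide by $f(y+b)$ and sum over $y$. Since $f$ is of type II, putting
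$x=z+b$ gives
\[
 \sum_s\kappa(s)\psi_{-b}(x+s)=d\,\widehat{\kappa'}(b)\,\psi_{-b}(x).
\]
As all the functions are even, this says that
$(\widehat{\kappa'},\widehat\kappa)\in\mathcal N$.

Thus the Fourier transform exchanges $\A$ and $\A'$. Both are unital algebras
under the pointwise product. They are therefore closed under convolution and
contain $\delta_0$, so they are Schur rings. The bijection
$\kappa\mapsto\kappa'$ preserves both products. In particular it sends the
indicator function of a basic set to that of a basic set, which proves (i).

Let $H$ be an $\A$-subgroup, and let $1_{H'}$ correspond to $1_H$. From
$1_H*1_H=|H|1_H$ we get $1_{H'}*1_{H'}=|H|1_{H'}$. Hence $H'$ is a subgroup
of order $|H|$, and $H'=H$ because $G$ is cyclic. The same argument applies
to $\A'$-subgroups. The Fourier transform of $1_H$ is a multiple of
$1_{H^\perp}$. Together with \eqref{eq:N}, this proves (ii).

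For (iii), note that $c$ is even because $f$ is. If $\beta(a,t)\neq0$, then
\eqref{eq:YB} and \eqref{eq:YB-h} give
\[
 \frac{c(a)}{f(a)}=\frac{c'(-t)}{f'(-t)}.
\]
The right side is an even function of $t$, because
$\beta(-a,-t)=\beta(a,t)$. Hence $c/f\in\A$. Applying this to $A^{-1}$ gives
$f^{-2}\in\A$, and so $f^2\in\A$.
\end{proof}

\subsection{Direct summands and isotropic subgroups}

\begin{lemma}\label{lem:split}
Suppose that $H$ is an $\A$-subgroup and $G=H\oplus H^\perp$. Then $f$ is a
product of functions on $H$ and $H^\perp$, each of which occurs in a braiding
pair with full support.
\end{lemma}

\begin{proof}
For $a\in H$, the function $\psi_a$ has spectrum in $H$, so it is
$H^\perp$-periodic. Thus $f(a+b)f(0)=f(a)f(b)$ for $b\in H^\perp$. By
\eqref{eq:YB} and \eqref{eq:lambda-quotient}, the quotient
$\lambda_{f'}(x+a)/\lambda_{f'}(x)$ also has spectrum in $H$. So
$\lambda_{f'}$ factors as well, and hence so does $f'$.

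Write $A=A_1\ot A_2$ and $B=B_1\ot B_2$. The braid relation gives
$A_iB_iA_i=c_iB_iA_iB_i$ for nonzero scalars $c_i$. Then $A_i$ and $c_iB_i$
satisfy the braid relation.
\end{proof}

\begin{lemma}\label{lem:isotropic}
Let $H$ be an $\A$-subgroup of order $h$ with $H\subseteq H^\perp$. There is
a bijection $\rho$ of $G/H^\perp=\Z/h\Z$ such that
\[
 \psi_l(z)=w^{l\rho(z)},\qquad \rho(-z)=-\rho(z)\qquad(l\in H,\ z\in G).
\]
\end{lemma}

\begin{proof}
For $l\in H$, the function $\psi_l$ is $H^\perp$-periodic, and in particular
$H$-periodic. By \eqref{eq:cocycle}, the map $l\mapsto\psi_l(z)$ is a
character of $H$ that depends only on $z$ modulo $H^\perp$. This defines
$\rho$. Since $f$ is of type II, $\sum_{z\bmod h}w^{l\rho(z)}=0$ for
$0\neq l\in H$, so $\rho$ is bijective. It is odd because
$\psi_l(-z)=\psi_{-l}(z)$.
\end{proof}

\section{Rank two and prime order}
\label{sec:primitive}

\subsection{Rank two}

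The counting argument below is the classical proof that $-1$ is not a
multiplier of a nontrivial cyclic difference set; see \cite{Brualdi}.

\begin{prop}\label{prop:rank-two}
If $\A$ has rank two, then $f$ is a Potts function multiplied by a scalar and
a character.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:ring}(iii), the algebra generated by $A$ has
dimension at most two. It is not scalar, since $f$ has full support. So the
even function $\lambda_f$ takes exactly two values. Let $q$ be their ratio,
and let $D=-D$ be one of the level sets. Put $n_a=|D\setminus(D+a)|$. Since
$\lambda_f$ is of type II,
\[
 d+n_a(q+q^{-1}-2)=0\qquad(a\neq0).
\]
Hence $n_a=n\geq1$ is independent of $a\neq0$, and so is
$\ell=|D\cap(D+a)|$. Since $D=-D$, the number $\ell$ counts the ordered pairs
in $D$ with sum $a$. Therefore
\[
 \ell\equiv|\{x\in D:2x=a\}|\pmod2\qquad(a\neq0).
\]

If $d$ is odd, this shows that $D$ or its complement is $\{0\}$. If $d$ is
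even, taking $a=1$ shows that $\ell$ is even. Then $x\in D$ is equivalent to
$x+d/2\in D$ whenever $2x\neq0$, so $n=n_{d/2}=1$. Now
$|D|(d-|D|)=\sum_an_a=d-1$, and again $D$ or its complement is a single
point.

Thus $\lambda_f$ is constant away from one point. Up to a scalar and a
character, $f(t)=1$ for $t\neq0$. The type II condition then reads
$f(0)+f(0)^{-1}+d-2=0$.
\end{proof}

\subsection{Prime order}

The next proposition does not use the braid relation. Its second step is
close in spirit to the polynomial proofs of Burnside's theorem on permutation
groups of prime degree, such as \cite{Muller}.

\begin{prop}\label{prop:prime}
Let $d=p$ be an odd prime, and let $K$ be a proper subgroup of
$\F_p^\times$. Let $f:\F_p\to\C^\times$ be any function such that, for each
$a\neq0$, the spectrum of $\psi_a$ lies in a coset of $K$ in $\F_p^\times$.
Then $\psi_1$ is a multiple of a character.
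\end{prop}

\begin{proof}
Put $k=|K|\leq(p-1)/2$. Extend the $p$-adic absolute value to $\C$, and let
$\Bbbk$ be the residue field. We have $|w-1|<1$. Identify functions of $z$
with elements of $\C[y]/(y^p-1)$ by putting $y=w^z$, and let $\|\cdot\|$ be
the largest absolute value of a coefficient. Translation by $b$ is the
substitution $y\mapsto w^by$. It is isometric and acts trivially on
reductions. The truncated exponential gives an isomorphism
\[
 \Bbbk[y]/(y^p-1)\cong\Bbbk[T]/(T^p),\qquad y^t\longmapsto\exp(tT).
\]
By the Vandermonde determinant, a nonzero combination of at most $k$ of the
monomials $y^t$ vanishes to order less than $k$ at $T=0$.

\emph{Step 1: integrality.} Since $2(k-1)<p$, the product of two such
combinations is nonzero. Hence $\|uv\|=\|u\|\|v\|$ whenever $u$ and $v$ each
involve at most $k$ monomials. By \eqref{eq:cocycle},
$\|\psi_a\|\|\psi_{-a}\|=1$. On the other hand, $|\psi_a(z)|\leq\|\psi_a\|$
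and $\prod_z\psi_a(z)=1$, so $\|\psi_a\|\geq1$. Therefore $\|\psi_a\|=1$ for
all $a$.

\emph{Step 2: the reduction.} Let $u_a$ be the reduction of $\psi_a$. By
\eqref{eq:cocycle}, $u_{a+b}=u_au_b$. In particular $u_1^p=1$, so $u_1$ has
constant term $1$ as a polynomial in $T$. We can therefore write
\[
 u_a=\exp(a\gamma),\qquad \gamma=\gamma_1T+\gamma_2T^2+\cdots.
\]
Let $[T^k]$ denote the coefficient of $T^k$, and consider the polynomial
\[
 P(a)=k!\,[T^k]u_a=\sum_{j=1}^k\frac{k!}{j!}\,a^j\,[T^k]\gamma^j.
\]
For $a\neq0$, let $s_aK$ be the coset containing the spectrum of $\psi_a$.
Every $t\in s_aK$ has $t^k=s_a^k$, and the coefficients of $u_a$ in the basis
$y^t$ sum to $1$. Hence $P(a)=s_a^k$. The polynomials $P^{(p-1)/k}$ and
$a^{p-1}$ have degree at most $p-1$ and agree on $\F_p$, so they are equal.
It follows that $P(a)=s_1^ka^k$.

The leading coefficient gives $\gamma_1^k=s_1^k$. Thus
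$\epsilon:=\gamma_1$ lies in $s_1K$, and $s_aK=\epsilon aK$. The other
coefficients give $[T^k]\gamma^{k-i}=0$ for $1\leq i<k$. If
$\gamma_2=\cdots=\gamma_i=0$, this coefficient is
$(k-i)\gamma_1^{k-i-1}\gamma_{i+1}$. By induction,
$\gamma_2=\cdots=\gamma_k=0$. Now $u_1-y^\epsilon$ involves at most $k$
monomials and vanishes to order greater than $k$, so it is zero. Hence
$u_a=y^{\epsilon a}$.

\emph{Step 3: lifting.} Write $\psi_a=c_ay^{\epsilon a}(1+\eta_a)$, where
$\eta_a$ has no $y^0$ term. Then $\|\eta_a\|<1$, and the spectrum of $\eta_a$
lies in $\epsilon a(K-1)$. Suppose that $\delta=\max_a\|\eta_a\|$ is
positive. By \eqref{eq:cocycle}, there are scalars $C_{a,b}$ such that
\[
 C_{a,b}(1+\eta_{a+b})=\bigl(1+\eta_a(w^by)\bigr)(1+\eta_b)
 \equiv1+\eta_a+\eta_b
\]
modulo elements of norm less than $\delta$. Comparing $y^0$ terms gives
$C_{a,b}\equiv1$, and so $\eta_{a+b}\equiv\eta_a+\eta_b$.

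Divide by a scalar of absolute value $\delta$ and reduce. We obtain elements
$\overline\eta_a=a\,\overline\eta_1$ with $\overline\eta_1\neq0$. If $y^t$
occurs in $\overline\eta_1$, then $t\neq0$ and $t\in\epsilon a(K-1)$ for
every $a\neq0$. This gives $\F_p^\times\subseteq K-1$, which is impossible.
Hence $\delta=0$.
\end{proof}

\section{The classification}
\label{sec:classification}

We keep the notation of Section~\ref{sec:schur} and assume $d\geq2$. Call $f$
\emph{indecomposable} if no $\A$-subgroup other than $0$ and $G$ is a direct
summand of $G$. Let $S$ be the basic set of $\A$ containing $1$, and let $L$
be its stabilizer. Since $0\notin S$, we have $L\neq G$.

\subsection{The stabilizer of the generating basic set}

\begin{lemma}\label{lem:wreath}
Suppose that $f$ is indecomposable and $L\neq0$. Then $d\geq4$ is a power of
two, $G_2$ is an $\A$-subgroup, and $|L|=2$ unless $d=8$.
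\end{lemma}

\begin{proof}
By Proposition~\ref{prop:ring}(iii), $f^2$ is constant on $1+L$. The
$\A$-subgroup $H=L\cap L^\perp$ is nonzero, since otherwise
$G=L\oplus L^\perp$. It satisfies $H\subseteq H^\perp$, so
Lemma~\ref{lem:isotropic} applies. For $l\in H$ we have $\psi_l(1)^2=1$,
which gives $2\rho(1)=0$. Therefore $\rho(1)=\rho(-1)$. Since $\rho$ is
injective, $|H|=2$.

Consequently
\[
 |L|=2k,\qquad |L^\perp|=2k',\qquad d=4kk',\qquad \gcd(k,k')=1,
 \qquad L+L^\perp=2G.
\]
We claim that $k\leq2$. Suppose that $k>1$. Choose a generator $l$ of $L$,
so that $kl=d/2$, and put
\[
 u(j)=f(1+jl)/f(1)\in\{\pm1\}\qquad(j\in\Z).
\]
Let $0<a<k$. Then $al\notin G_2$, so the spectrum of $\psi_{al}$ contains
neither $0$ nor $d/2$. Hence $\psi_{al}$ sums to zero over the odd elements
of $G$. This function is $L^\perp$-periodic, and the elements $1+jl$ with
$0\leq j<k$ represent the odd cosets of $L^\perp$. Therefore
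\begin{equation}\label{eq:signs}
 \sum_{j=0}^{k-1}u(j)u(j+a)=0\qquad(0<a<k).
\end{equation}

In particular $k$ is even, so $8\mid d$. The function $\psi_{d/2}$ has
spectrum $\{d/2\}$. It takes the value $1$ at $z=-d/4$, since $f$ is even.
Hence $\psi_{d/2}(z)=(-1)^z$, and $u(j+k)=-u(j)$. It follows that the product
of the $k$ terms in \eqref{eq:signs} is $(-1)^a$. Half of these terms equal
$-1$, so the product is also $(-1)^{k/2}$. This cannot hold for both $a=1$
and $a=2$. Thus $k=2$, which proves the claim. In particular $L$ is a
$2$-group.

In the quotient Schur ring over $G/L$, the basic set $S/L$ has trivial
stabilizer. By Corollary~\ref{cor:LM}, $G/L$ is a direct sum of subgroups of
this Schur ring, on each of which it is cyclotomic or of rank two. The
summand of even order meets $2G/L$ in a subgroup of index two, which is a
union of basic sets. So this summand is cyclotomic or has order two. In
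either case its Sylow $2$-subgroup is a union of basic sets.

The preimage of that subgroup is the Sylow $2$-subgroup of $G$, which is
therefore an $\A$-subgroup. By indecomposability, $d$ is a power of two.
Finally, if $k=2$, then $k'$ is odd, so $k'=1$ and $d=8$.
\end{proof}

\subsection{Recognizing Gaussian functions}

\begin{lemma}\label{lem:recognize}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $\psi_a$ and $\psi_{-a}$ have spectrum in $\{t,-t\}$ and $4t\neq0$,
then $\psi_a$ is a multiple of a character.
\item If $\psi_1$ is a multiple of a character, then $f/f(0)$ is Gaussian.
\item If $4\mid d$ and $\psi_2$ is a multiple of $w^{2\epsilon z}$ for a unit
$\epsilon$, then $f/f(0)=Q_\mu$ for some Gaussian $Q$ and some $\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:cocycle}, we can write
\[
 \psi_a=c_+w^{tz}+c_-w^{-tz},\qquad 1/\psi_a=c'_+w^{tz}+c'_-w^{-tz}.
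\]
Their product is $1$, and $2t$, $0$, $-2t$ are distinct. So
$c_+c'_+=c_-c'_-=0$, and one of $c_\pm$ must vanish.

(ii) If $\psi_1(z)=c\,w^{\epsilon z}$, then
$f(t)/f(0)=c^tw^{\epsilon t(t-1)/2}$. The multiplier $\epsilon$ is a unit
because $f$ is of type II.

(iii) Let $Q$ be Gaussian with multiplier $\epsilon$. The function $F=f/Q$
satisfies $F(z+2)=cF(z)$ for a constant $c$, and $c^{d/2}=1$. Write
$c=w^{2b}$. Then $F(z)w^{-bz}$ depends only on the parity of $z$, and we
absorb $w^{bz}$ into $Q$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
Every standard function occurs in a braiding pair with full support, by
Proposition~\ref{prop:examples}.

For the converse we use induction on $d$, the case $d=1$ being trivial. By
Lemma~\ref{lem:even} we may assume that $f$ is even. A product of standard
functions on coprime summands is standard, since the Gaussian factors combine
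by the Chinese remainder theorem. By Lemma~\ref{lem:split}, we may therefore
assume that $f$ is indecomposable.

\emph{Orders at most four.} If $d=2$, then $\psi_1$ has spectrum $\{1\}$. If
$d=3$, then $\psi_{\pm1}$ have spectrum in $\{\pm1\}$. In both cases
Lemma~\ref{lem:recognize} applies. If $d=4$, then $f(1)=f(3)$, and the type
II condition at $a=2$ reads
\[
 f(2)/f(0)+f(0)/f(2)+2=0.
\]
Hence $f(2)=-f(0)$ and $\psi_2(z)=-w^{2z}$, so
Lemma~\ref{lem:recognize}(iii) applies.

Now let $d\geq5$. If $\A$ has rank two, then $f$ is standard by
Proposition~\ref{prop:rank-two}. Assume that the rank is larger. If $L=0$,
then $\A$ is cyclotomic, by Corollary~\ref{cor:LM} and indecomposability.
Every subgroup is then an $\A$-subgroup, so $d$ is a prime power. If
$L\neq0$, then $d$ is a power of two by Lemma~\ref{lem:wreath}. Thus $d=p^e$
in all cases.

\emph{Odd primes.} Here $L=0$. The basic sets of $\A$ are the orbits of the
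subgroup $K=S$ of $(\Z/d\Z)^\times$. The same is true of the Fourier dual
$\A'$. If $e=1$, then $K$ is proper, and Proposition~\ref{prop:prime} shows
that $\psi_1$ is a multiple of a character.

Let $e\geq2$. Every nontrivial subgroup of $1+pG$ contains $1+G_p$. If $K$
contained $1+G_p$, then $G_p$ would stabilize $S$. Hence reduction modulo $p$
is injective on $K$. By Proposition~\ref{prop:ring}, the spectrum of $\psi_1$
lies in a $K$-orbit of units, so its elements are distinct modulo $p$.

Apply Lemma~\ref{lem:isotropic} to $G_p$. For $l\in G_p$ we get
\[
 \psi_1(z+l)=w^{l(\rho(z+1)-\rho(z))}\psi_1(z).
\]
Choose $j=\rho(1)-\rho(0)$ and consider
\[
 \frac1p\sum_{l\in G_p}w^{-lj}\psi_1(z+l)
 =\begin{cases}\psi_1(z),&\rho(z+1)-\rho(z)=j,\\0,&\text{otherwise.}\end{cases}
\]
The left side is the part of the Fourier expansion of $\psi_1$ with
frequencies congruent to $j$ modulo $p$, so it is a multiple of one
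character. It is nonzero at $z=0$, hence it vanishes nowhere, and therefore
it equals $\psi_1$. For every $e$, Lemma~\ref{lem:recognize}(ii) now shows
that $f$ is standard.

\emph{Order eight.} Whether or not $L=0$, the group $G_2$ is an
$\A$-subgroup. So $\psi_4$ is a multiple of $(-1)^z$, and $\psi_4(2)=1$
because $f$ is even. Thus $\psi_4(z)=(-1)^z$, and
\[
 f=(f_0,f_1,f_2,-f_1,f_0,-f_1,f_2,f_1).
\]
The type II condition at $a=2$ gives $f_2=\pm\ii f_0$. Then
$\psi_2(z)=(\pm\ii)^{z+1}$, and Lemma~\ref{lem:recognize}(iii) applies.

\emph{Orders $2^e\geq16$.} Here $|L|\leq2$. The Schur ring over $G/L$ does
not have rank two: this is our assumption if $L=0$, and otherwise $2G/L$ is a
proper nonzero union of basic sets. By Corollary~\ref{cor:LM} it is
cyclotomic, for a group $K$ of units modulo $m=d/|L|\geq8$. The group $K$
contains $-1$. It does not contain $1+m/2$, because $K=S/L$ has trivial
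stabilizer. Every nontrivial subgroup of $1+4\Z/m\Z$ contains $1+m/2$, so
$K=\{\pm1\}$.

Thus $\A$ contains every even $L$-periodic function. Taking Fourier
transforms, $\A'$ contains every even function supported on
$L^\perp\supseteq2G$. In particular $2G$ and $4G$ are $\A'$-subgroups, and
the basic sets of $\A'$ inside $2G$ are the sets $\{\pm t\}$. By
Proposition~\ref{prop:ring}, the spectra of $\psi_{\pm2}$ lie in
$\{\pm2\epsilon\}$ for an odd $\epsilon$. Since $8\epsilon\neq0$, parts (i)
and (iii) of Lemma~\ref{lem:recognize} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A standard function with $\epsilon^2=1$ is a solution, by
Proposition~\ref{prop:examples}. Conversely, a solution with full support is
standard by Theorem~\ref{thm:pairs}, and we may remove the factor $c\chi$.
The function $\beta_f$ is the product of the corresponding functions of the
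factors. Restricting \eqref{eq:YB} to $a,t\in G_{d_0}$ shows that $Q_\mu$ is
a solution on $G_{d_0}$. Hence $\epsilon^2=1$, by
Proposition~\ref{prop:examples}(i).

The element $r_{f,1}$ is a multiple of a unitary exactly when $g(-t)$ is
proportional to $\overline{f(t)}$. Since $g(-t)=1/(d\,f(t))$, this means that
$|f|$ is constant. Gaussian functions take values in the roots of unity. A
Potts function of order at least $5$ has $\xi$ real with $|\xi|\neq1$. So
$|f|$ is constant exactly when $k=0$ and $|\mu|=1$.
\end{proof}

\section{Unitary solutions, spin models, and braid images}
\label{sec:applications}

\subsection{Pauli rigidity}

Let $N(d)$ be the number of square roots of $1$ modulo $d$.

\begin{cor}\label{cor:unitary}
Consider the solutions with full support and $f(0)=1$ for which $R_f$ is a
multiple of a unitary operator. If $4\nmid d$, there are exactly $dN(d)$ of
them, all Gaussian. If $4\mid d$, they form $dN(d)/4$ disjoint circles
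$\{Q_\mu:|\mu|=1\}$.

For $4\nmid d$, Conjecture~\ref{conj:rigidity} holds if and only if $d$ has
at most one odd prime divisor.
\end{cor}

\begin{proof}
There are $dN(d)$ Gaussian functions with $\epsilon^2=1$, and
Theorem~\ref{thm:main} gives the first statement. Let $4\mid d$. Two circles
that meet coincide. The function $Q_\mu$ is itself Gaussian exactly when
$\mu^4=1$, and its multiplier is then $\epsilon$ or $\epsilon+d/2$, which
have the same square. Each circle therefore contains four Gaussian solutions.
Finally, if $4\nmid d$, then $\pm1$ are the only square roots of $1$ exactly
when $d$ has at most one odd prime divisor.
\end{proof}

\begin{remark}
The smallest counterexample is $f(t)=w^{2t^2}$ for $d=15$, with multiplier
$\epsilon=4$. It is the external product of Gaussian solutions of opposite
signs on $\Z/3\Z$ and $\Z/5\Z$.

For $d=8$, Theorem~\ref{thm:main} gives $8\cdot4/4=8$ one-parameter families.
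It also gives $2\cdot8=16$ isolated nonunitary solutions, namely the two
Potts functions multiplied by the eight characters. Both numbers agree with
the computer calculation in \cite[Section~10]{GR}.
\end{remark}

\subsection{Arbitrary support in prime dimension}

\begin{cor}\label{cor:prime}
Let $d$ be prime. Up to a scalar, every solution is $\delta_0$, or a Gaussian
function with $\epsilon=\pm1$, or a Potts function multiplied by a character.
\end{cor}

\begin{proof}
We use Chebotar\"ev's theorem that every square submatrix of $(w^{st})$ is
invertible; see \cite{Tao}. It implies that the Fourier transform of a
nonzero function supported on $m$ points has fewer than $m$ zeros.

Let $E$ be the support of a solution $f$. The function $f(z)g(-z)$ is
supported in $E$ and has sum $1$. By \eqref{eq:YB} with $a=0$, its Fourier
transform has at least $|E\setminus\{0\}|$ zeros. Hence $0\in E$, and
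$g(-z)\neq0$ for all $z\in E$.

Now let $t\notin E$. By \eqref{eq:YB}, $\beta_f(t,-a)=0$ for every $a\in E$.
The function $z\mapsto f(z+t)g(-z)$ is supported on at most $|E|$ points, so
it vanishes. Thus $E+t$ is disjoint from $E$. This shows that
$E-E\subseteq E$. So $E$ is $\{0\}$ or $G$, and Theorem~\ref{thm:main}
applies.
\end{proof}

\subsection{Spin models on cyclic groups}

Recall \cite{JMN,Jones,KMW} that a \emph{spin model} is a $d\times d$ matrix
$W$ without zero entries such that, for some $D$ with $D^2=d$,
\[
 \sum_z\frac{W(a,z)}{W(b,z)}=d\,\delta_{a,b},\qquad
 \sum_z\frac{W(a,z)W(b,z)}{W(c,z)}=D\,\frac{W(a,b)}{W(a,c)W(c,b)}.
\]

\begin{cor}\label{cor:spin}
If $W(x,y)=f(y-x)$ is a spin model on $\Z/d\Z$, then $f$ is standard.
\end{cor}

\begin{proof}
Put $A=W^{\mathsf T}$ and $B=\operatorname{diag}(D/f(x))$. The first identity
says that $f$ is of type II. Hence $(A^{-1})_{xy}=1/(d\,W(x,y))$, and the
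Fourier transform of $1/f$ has no zeros. The second identity, with
$(a,b,c)=(0,y,x)$, is the $(x,y)$ entry of $A^{-1}B^{-1}A=BA^{-1}B^{-1}$.
Thus $A$ and $B$ come from a braiding pair with full support, and
Theorem~\ref{thm:pairs} applies.
\end{proof}

\subsection{Virtual abelianness}

The positive half of the next proof follows the argument given for $d=8$ in
\cite[Section~9]{GR}.

\begin{theorem}\label{thm:images}
Let $f$ be a solution with full support, and let $n\geq3$. The image $\Gamma$
of the braid group $\B_n$ in $\T_n^\times$ is virtually abelian if and only if
$f$ has no Potts factor, that is, $k=0$. In particular, every unitary
operator $R_f$ with full support has virtually abelian braid images.
\end{theorem}

\begin{proof}
Suppose that $k=0$. After rescaling, $f=Q_\mu$ with $\epsilon^2=1$. Write
$s_i=r_{Q,i}$. Since $Q(t)w^{\pm t}=Q(t\pm\epsilon)/Q(\pm\epsilon)$, we have
\[
 s_iU_{i\pm1}s_i^{-1}=Q(\pm\epsilon)^{-1}U_{i\pm1}U_i^{\mp\epsilon},
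\]
and $s_i$ commutes with the other generators. Hence the group $\Gamma_0$
generated by the $s_i$ normalizes the finite group generated by the $U_j$ and
the $2d$-th roots of unity. The kernel of this action is central in $\T_n$
and has finite index in $\Gamma_0$. This proves the claim if $4\nmid d$.

Let $4\mid d$. The involutions $J_i=U_i^{d/2}$ commute with each other.
Together with the center of $\T_n$, they generate a commutative algebra
$\mathcal H$, which $\Gamma_0$ normalizes. We have
$Q(t+d/2)=\eta(-1)^tQ(t)$, where $\eta=Q(d/2)=\pm1$. Therefore
\[
 r_{f,i}=s_i\Bigl(\frac{1+\eta J_i}2+\mu\,\frac{1-\eta J_i}2\Bigr)
 \in s_i\mathcal H^\times.
\]
So $\Gamma$ and $\Gamma_0$ have the same image in
$\Gamma_0\mathcal H^\times/\mathcal H^\times$, and this image is finite.
Hence $\Gamma\cap\mathcal H^\times$ is abelian and of finite index in
$\Gamma$.

Now suppose that $f$ has a Potts factor, with braid generators $v_i$ and
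parameter $\xi$. We may remove $\chi$ by an automorphism of the tower. If
$\Gamma$ were virtually abelian, then $r_{f,1}^m$ and $r_{f,2}^m$ would
commute for arbitrarily large $m$. Hence $v_1^m$ and $v_2^m$ would commute up
to a scalar. The ratio of the two eigenvalues of $v_i$ is $\xi^{\pm1}$, and
$|\xi|\neq1$. So $v_1^m$ has nonzero trace for large $m$, which forces the
scalar to be $1$. The idempotent $e_i$ from
Proposition~\ref{prop:examples}(ii) is a polynomial in $v_i^m$. Thus $e_1$
and $e_2$ would commute, which contradicts $e_1e_2e_1=e_1/d_j$, where $d_j$
is the order of the factor.
\end{proof}

\section{Conclusion and outlook}
\label{sec:conclusion}

On the full-support locus, the Yang--Baxter equation in a cyclic tower has no
solutions beyond products of the two classical families and one parity
parameter. Unitarity removes exactly the Potts factors and restricts that
parameter to the unit circle. The dimension-$8$ families of \cite{GR} belong
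to a series that exists in every dimension divisible by $4$. The last formula
in the proof of Theorem~\ref{thm:images} shows that each of them is obtained
by rescaling one of the two orthogonal halves of a Gaussian solution.

Two extensions are not covered here. For composite $d$, we have not
classified the solutions with zero coefficients. The proof of
Corollary~\ref{cor:prime} uses invertible minors of the Fourier matrix, which
are not available in general. For noncyclic abelian groups there is no
structure theorem comparable to Theorem~\ref{thm:LM}, and a different
induction would be needed. We also make no claim about the classification and
virtual abelianness conjectures of \cite{GR} outside the cyclic towers.

\end{document}
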